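\documentclass[a4paper]{amsart}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage[a4paper,hmargin=26mm,vmargin=28mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{nosep,label=\textup{(\alph*)}}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\blam{{\boldsymbol\lambda}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\bnu{{\boldsymbol\nu}}
\newcommand\bom{{\boldsymbol\omega}}
\newcommand\charge{{\boldsymbol\kappa}}
\newcommand\mull{\mathbf m}
\newcommand\Fock{\mathcal F}
\newcommand\FF{\mathbb F}
\newcommand\Klesh{\mathcal K}
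\newcommand\Parts{\mathscr P_n}
\newcommand\Hn{\mathcal H_n}
\newcommand\Sn{\mathcal S_n}
\newcommand\vac{s_\varnothing}
\newcommand\ft{\mathfrak t}
\newcommand\bT{\mathtt T}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator\defect{def}
\newcommand\ddefect{\defect^{\bullet}}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\res{res}

\title{Fayers' conjecture and sums of squares in Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 20C08, 20G43, 05E10}
\keywords{Fock spaces, canonical bases, level-rank duality, cyclotomic Schur algebras}

\begin{document}

\begin{abstract}
  Fayers conjectured that the degrees of the canonical basis coefficients
  of a higher level Fock space are bounded by the defect, with equality
  only for Kleshchev multipartitions. Hu and Mathas proved this using the
  graded representation theory of cyclotomic Schur algebras. We give a
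  short proof that stays inside the Fock space, by writing the squared
  length of a canonical basis vector as a sum of non-negative palindromic
  functions. We also give short proofs of the accompanying results on the
  socles of Weyl modules and Specht modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Since the work of Lascoux, Leclerc and Thibon~\cite{LLT}, canonical bases
of Fock spaces have been a basic tool for computing the decomposition
numbers of Hecke algebras. In higher levels these bases were constructed
by Uglov~\cite{Uglov}, and their coefficients are polynomials
$d_{\blam\bmu}(q)$ indexed by pairs of multipartitions. While developing
an algorithm for computing them, Fayers~\cite{Fayers:LLT} was led to
conjecture that the degree of $d_{\blam\bmu}(q)$ never exceeds the defect
of~$\bmu$, and that it reaches the defect only when $\bmu$ is a Kleshchev
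multipartition.

Hu and Mathas~\cite[Theorem~6.8]{HM} proved this conjecture and described
the case of equality. Theirs is the only earlier proof that we know of.
They first develop a theory of self-dual Schur pairs, which shows that the
socles of the cyclotomic Weyl modules involve only Kleshchev
multipartitions. They then convert this into a statement about degrees
using the categorification theorem of Stroppel and Webster~\cite{SW} and
the Koszulity of the cyclotomic Schur algebras~\cite{HM:Quiver,Maksimau}.

This paper shows that the conjecture needs none of this machinery. To
bound the degrees of the $d_{\blam\bmu}(q)$ it is enough to bound the
degree of $\sum_\blam d_{\blam\bmu}(q)^2$, which is the squared length of
the canonical basis vector~$G^\bmu$. We split $G^\bmu$ into orthogonal
pieces whose squared lengths are palindromic, so that their behaviour at
$q=\infty$ is controlled by their behaviour at $q=0$, where $G^\bmu$ has
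length one. The centre of symmetry is the defect for the piece that lies
in the submodule generated by the vacuum vector, and it is strictly
smaller for all other pieces. The results that we prove are the following.
\begin{itemize}
  \item Fayers' conjecture, including the case of equality
  (Theorem~\ref{T:Fayers}). The proof uses no categorification and no
  positivity property of the $d_{\blam\bmu}(q)$, and it applies to all of
  Uglov's Fock spaces.
  \item The socle theorem of Hu and Mathas over an arbitrary field
  (Theorem~\ref{T:WeylSocle}), which we read off from the semistandard
  basis.
  \item The description of the case of equality by graded socles
  (Theorem~\ref{T:GradedSocles}).
\end{itemize}
The first and third of these together make up \cite[Theorem~6.8]{HM}.
The third relates the $d_{\blam\bmu}(q)$ to graded modules, and it is the
only place where we use the Stroppel--Webster theorem. Koszulity is never
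used. We do not consider the Carter--Lusztig theorem of \cite[\S7]{HM},
which is a separate result.

Our main tool is Uglov's description of the Fock spaces by three commuting
actions, which comes from the same paper as the definition of the
$d_{\blam\bmu}(q)$. The closest earlier work in method is
\cite[\S5]{Uglov} where, following Leclerc and Thibon~\cite{LT}, these
actions and the same inner product are used to prove an inversion formula.
Yvonne~\cite{Yvonne:algorithm} builds bar-invariant bases from the three
actions in order to compute canonical bases. Controlling a vector at $q=0$
by its length is a device of Kashiwara~\cite{Kashiwara} and
Lusztig~\cite{Lusztig}. The new steps are Proposition~\ref{P:Palindromic}
and its use in Theorem~\ref{T:Strict}.

\section{Fock spaces and level-rank duality}\label{S:Fock}

This section fixes our notation and states the results of Uglov that we
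need. Fix integers $\ell\ge1$ and $e\ge2$ and set $I=\Z/e\Z$. The case
$e=\infty$ is dealt with in the proof of Theorem~\ref{T:Fayers}. Let
$\Lambda_i$ and $\alpha_i$, for $i\in I$, be the fundamental weights and
simple roots of $\widehat{\mathfrak{sl}}_e$, let $\delta=\sum_i\alpha_i$
and let $(\ ,\ )$ be the invariant form with
$(\Lambda_i,\alpha_j)=\delta_{ij}$.

Let $\Parts$ be the set of $\ell$-partitions of~$n$. We identify a
multipartition $\blam$ with its set of \textbf{nodes} $(k,r,c)$, where
$1\le c\le\lambda^{(k)}_r$. Given a \textbf{multicharge}
$\charge\in\Z^\ell$, the \textbf{content} of $A=(k,r,c)$ is
$\kappa_k+c-r$ and its \textbf{residue} $\res A\in I$ is its content
modulo~$e$. A node $B$ is \textbf{below} $A$, and $A$ is
\textbf{above}~$B$, if $B$ has smaller content than~$A$, or if it has the
same content and is in an earlier component. The \textbf{conjugate}
$\blam'$ of $\blam$ is its image under $(k,r,c)\mapsto(\ell+1-k,c,r)$,
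and it is always taken with the multicharge
$\charge'=(-\kappa_\ell,\dots,-\kappa_1)$. Conjugation negates residues
and exchanges above and below.

Set $\Lambda=\Lambda_{\kappa_1}+\dots+\Lambda_{\kappa_\ell}$ and
$\beta_\blam=\sum_{A\in\blam}\alpha_{\res A}$. The \textbf{defect} of
$\blam$ is $\defect\blam=\defect\beta_\blam$, where
\[ \defect\beta=(\Lambda,\beta)-\tfrac12(\beta,\beta). \]
If $A$ is an addable or removable node of $\blam$ of residue~$i$, let
$N_A(\blam)$ be the number of addable $i$-nodes of $\blam$ below $A$ minus
the number of removable $i$-nodes of $\blam$ below~$A$. Define
$N^A(\blam)$ in the same way using the nodes above~$A$. The
\textbf{Fock space} $\Fock(\charge)$ is the $\Q(q)$-vector space with
basis $\{s_\blam\}$, indexed by all $\ell$-partitions. It is an integrable
$U_q(\widehat{\mathfrak{sl}}_e)$-module with
\begin{equation}\label{E:Action}
  F_is_\blam=\sum_A q^{N_A(\blam)}s_{\blam\cup A}
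  \qquad\text{and}\qquad
  E_is_\blam=\sum_A q^{-N^A(\blam)}s_{\blam\setminus A},
\end{equation}
where the sums are over the addable and the removable $i$-nodes of~$\blam$,
respectively. This is \cite[Theorem~2.1]{Uglov}, with the labels
conjugated so as to agree with~\cite{HM}: our $s_\blam$ and $F_i$ are
Uglov's $|\blam',\charge'\rangle$ and~$f_{-i}$. The \textbf{weight space}
$\Fock(\charge)_\beta$, of weight $\Lambda-\beta$, is spanned by the
$s_\blam$ with $\beta_\blam=\beta$. A \textbf{weight vector} is a non-zero
element $x$ of some $\Fock(\charge)_\beta$, and we then write
$\defect x=\defect\beta$. The vacuum vector $\vac$ generates the
irreducible module $L(\Lambda)$. Let $\Klesh$ be the connected component
of $\varnothing$ in the crystal graph of $\Fock(\charge)$.

Uglov defines a \textbf{bar involution} on $\Fock(\charge)$, which is
semilinear with respect to $q\mapsto q^{-1}$, preserves each weight space
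and fixes~$\vac$.

\begin{Theorem}[{Uglov~\cite[\S4]{Uglov}}]\label{T:Canonical}
  For each $\bmu\in\Parts$ there is a unique bar-invariant vector
  \[ G^\bmu=\sum_{\blam\in\Parts}d_{\blam\bmu}(q)s_\blam
     \in\Fock(\charge)_{\beta_\bmu} \]
  such that $d_{\bmu\bmu}(q)=1$ and $d_{\blam\bmu}(q)\in q\Z[q]$ for
  $\blam\ne\bmu$. Moreover, $\{G^\bmu\mid\bmu\in\Klesh\}$ is Kashiwara's
  lower global basis of $L(\Lambda)$.
\end{Theorem}

The papers \cite{Fayers:LLT,HM} work with the tensor product of $\ell$
level one Fock spaces. By definition \cite[\S2.5]{Fayers:LLT}, for fixed
$n$ their polynomials are those of Theorem~\ref{T:Canonical}, once
multiples of $e$ have been added to the $\kappa_k$ so that
$\kappa_1\gg\dots\gg\kappa_\ell$. For such a multicharge
$\Klesh\cap\Parts$ is the set of \textbf{Kleshchev multipartitions}
of~$n$. We allow $\charge$ to be arbitrary.

Let $\FF=\bigoplus_{\charge\in\Z^\ell}\Fock(\charge)$ and let
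$\ip{\ }{\ }$ be the symmetric $\Q(q)$-bilinear form on $\FF$ for which
the standard basis vectors $s_\blam$ of all of the summands are
orthonormal. The next theorem collects Propositions~4.4, 4.5, 4.12 and~5.8,
Theorem~4.8 and the description of the actions in \S4 of~\cite{Uglov}.
Most of this is also summarised in \cite[\S2]{Yvonne}.

\begin{Theorem}[Uglov~\cite{Uglov}]\label{T:Uglov}\leavevmode
  \begin{enumerate}
    \item The standard basis of $\FF$ has a second labelling, by
    $e$-partitions and multicharges in~$\Z^e$. Using this labelling, the
    formulas \eqref{E:Action} with $(e,\ell,q)$ replaced by
    $(\ell,e,-q^{-1})$ define operators $\dot E_j$ and~$\dot F_j$, for
    $j\in\Z/\ell\Z$, which make $\FF$ a direct sum of Fock spaces for
    $U_{-q^{-1}}(\widehat{\mathfrak{sl}}_\ell)$. The weight spaces of
    these Fock spaces are again the spaces $\Fock(\charge)_\beta$.
    \item There are operators $B_{\pm m}$ on $\FF$, for $m\ge1$, such that
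    $B_{-m}\Fock(\charge)_\beta\subseteq\Fock(\charge)_{\beta+m\delta}$
    and, for all $m,k\ge1$ and $x,y\in\FF$,
    \[ \ip{B_{-m}x}{y}=\ip{x}{B_my}\qquad\text{and}\qquad
       [B_m,B_{-k}]=\delta_{mk}\,m\,
       \frac{1-q^{-2me}}{1-q^{-2m}}\cdot\frac{1-q^{2m\ell}}{1-q^{2m}}. \]
    \item Operators from any two different families among $\{E_i,F_i\}$,
    $\{\dot E_j,\dot F_j\}$ and $\{B_{\pm m}\}$ commute. The operators
    $F_i$, $\dot F_j$ and $B_{-m}$ commute with the bar involution.
    \item The space $\FF$ is spanned by the vectors
    \begin{equation}\label{E:Monomial}
      F_{i_1}\cdots F_{i_a}\,B_{-m_1}\cdots B_{-m_b}\,
      \dot F_{j_1}\cdots\dot F_{j_c}\,v,
    \end{equation}
    where $a,b,c\ge0$ and $v$ is a standard basis vector that is labelled
    by an empty multipartition in both labellings. Each such $v$ is killed
    by all of the $E_i$, $\dot E_j$ and $B_m$, for $m\ge1$.
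  \end{enumerate}
\end{Theorem}

When $\ell=1$ the second labelling and the dotted operators are to be
omitted, and the theorem goes back to \cite{KMS,LT}. By part~(a), every
weight vector $x$ has a second defect $\ddefect x$, computed in the Fock
space for $\widehat{\mathfrak{sl}}_\ell$ that contains it. If $\ell=1$ set
$\ddefect x=0$.

\section{Inner products in the Fock space}\label{S:InnerProducts}

In this section we show that the inner products of the vectors
\eqref{E:Monomial} are palindromic and we locate their centres of
symmetry. We begin with two standard facts about the defect.

If $A$ is an addable $i$-node of $\blam$ then the number of addable
$i$-nodes of $\blam$ minus the number of removable $i$-nodes is
$N_A(\blam)+N^A(\blam)+1=(\Lambda-\beta_\blam,\alpha_i)$. Hence,
\begin{equation}\label{E:DefectStep}
  N_A(\blam)+N^A(\blam)=\defect(\blam\cup A)-\defect\blam.
\end{equation}
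Since $N^A(\blam\cup A)=N^A(\blam)$, comparing this with \eqref{E:Action}
shows that if $x$ and $F_ix$ are weight vectors then
\begin{equation}\label{E:Adjoint}
  \ip{F_ix}{y}=q^{\defect(F_ix)-\defect x}\ip{x}{E_iy},
  \qquad\text{for all }y\in\FF.
\end{equation}
The same formula holds for $\dot F_j$ and $\dot E_j$, with $-q^{-1}$ and
$\ddefect$ in place of $q$ and $\defect$.

\begin{Lemma}\label{L:Defect}
  Suppose that $z\in\Fock(\charge)$ is a weight vector. Then
  $\defect z\ge0$ and $\ddefect z\ge0$. If $\defect z=0$ then
  $z\in L(\Lambda)$.
\end{Lemma}

\begin{proof}
  Let $z$ have weight $\Lambda-\beta$. The Weyl group preserves
  $2\defect\beta=(\Lambda,\Lambda)-(\Lambda-\beta,\Lambda-\beta)$ and the
  dimensions of the weight spaces of both $\Fock(\charge)$ and
  $L(\Lambda)$. A weight in the orbit with $\beta$ of minimal height is
  dominant, so we may assume that $\Lambda-\beta$ is dominant. Then
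  $2\defect\beta=(\Lambda,\beta)+(\Lambda-\beta,\beta)\ge(\Lambda,\beta)$.
  Every non-empty multipartition contains a node $(k,1,1)$, so
  $(\Lambda,\beta)>0$ unless $\beta=0$, in which case the weight space is
  contained in $L(\Lambda)$. The same argument for
  $\widehat{\mathfrak{sl}}_\ell$ gives $\ddefect z\ge0$.
\end{proof}

Let $R=\Q(q+q^{-1})$ be the subfield of $\Q(q)$ fixed by
$q\mapsto q^{-1}$. A \textbf{monomial} is a non-zero vector of the
form~\eqref{E:Monomial}, together with a choice of such an expression. By
Theorem~\ref{T:Uglov}, the monomials are bar-invariant weight vectors that
span~$\FF$. For $m\ge1$ set $C_m=q^{m(e-\ell)}B_m$.

\begin{Lemma}\label{L:Raising}
  The operators $E_i$, $\dot E_j$ and $C_m$ commute with the bar
  involution.
\end{Lemma}

\begin{proof}
  Write $[k]_t=(t^k-t^{-k})/(t-t^{-1})$. The commutators $[E_i,F_i]$ and
  $[\dot E_j,\dot F_j]$ act on a weight vector by scalars of the form
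  $[k]_q$ and $[k]_{-q^{-1}}$, and
  $[C_m,B_{-m}]=m[e]_{q^m}[\ell]_{q^m}$ by Theorem~\ref{T:Uglov}(b). All
  of these scalars belong to~$R$. Apart from these cases, $E_i$,
  $\dot E_j$ and $C_m$ commute with each factor in \eqref{E:Monomial}, and
  they kill~$v$. So they send each monomial to an $R$-linear combination
  of monomials, which is bar-invariant. As the monomials span~$\FF$, the
  lemma follows.
\end{proof}

\begin{Definition}\label{D:Depth}
  The \textbf{depth} of the monomial \eqref{E:Monomial} is the integer
  \[ h=\defect z+\ddefect z+em, \]
  where $z=\dot F_{j_1}\cdots\dot F_{j_c}v$ and $m=m_1+\dots+m_b$.
\end{Definition}

The next result is the heart of the proof.

\begin{Proposition}\label{P:Palindromic}
  Suppose that $x\in\Fock(\charge)$ is a monomial of depth~$h$.
  \begin{enumerate}
    \item We have $h\ge0$, and $h=0$ only if $x\in L(\Lambda)$.
    \item If $y\in\FF$ is bar-invariant then
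    $\ip xy\in q^{\defect x-h}R$.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  Let $z$ and $m$ be as in Definition~\ref{D:Depth}. The operators $F_i$
  and $B_{-k}$ do not change the multicharge, so $z\in\Fock(\charge)$. By
  Lemma~\ref{L:Defect}, the three terms of $h$ are non-negative. If they
  all vanish then $z\in L(\Lambda)$ and $x=F_{i_1}\cdots F_{i_a}z$, which
  proves~(a).

  For (b), use \eqref{E:Adjoint} and Theorem~\ref{T:Uglov}(b) to move the
  factors of $x$, one at a time, to the other side of $\ip xy$, where they
  become operators $E_i$, $C_k$ and~$\dot E_j$. Since
  $\defect(\beta+m\delta)=\defect\beta+\ell m$ and $\ddefect v=0$, the
  three groups of factors contribute the scalars
  \[ q^{\defect x-\defect z-\ell m},\qquad q^{(\ell-e)m}
     \qquad\text{and}\qquad(-q^{-1})^{\ddefect z}, \]
  respectively. Therefore, $\ip xy=\pm q^{\defect x-h}\ip v{y'}$, where
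  $y'$ is bar-invariant by Lemma~\ref{L:Raising}. Finally, $v$ is
  bar-invariant and spans its weight space, and the bar involution
  preserves all weight spaces, so the coefficient $\ip v{y'}$ of $v$ in
  $y'$ belongs to~$R$.
\end{proof}

\begin{Example}
  Let $e=2$, $\ell=1$ and $\charge=(0)$. The weight space
  $\Fock(\charge)_\delta$ has defect~$1$. It is spanned by the orthogonal
  monomials $F_1F_0\vac=s_{(1^2)}+qs_{(2)}$ and
  $B_{-1}\vac=s_{(1^2)}-q^{-1}s_{(2)}$, of depths $0$ and~$2$. Their
  squared lengths are $1+q^2\in qR$ and $1+q^{-2}\in q^{-1}R$.
  \hfill$\Diamond$
\end{Example}

\section{Proof of Fayers' conjecture}\label{S:Fayers}

We are ready to bound the degrees of the polynomials $d_{\blam\bmu}(q)$,
with the convention that $\deg0=-\infty$. We start with the part of the
conjecture that Fayers left open.

\begin{Theorem}\label{T:Strict}
  Suppose that $\blam,\bmu\in\Parts$ and $\bmu\notin\Klesh$. Then
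  $\deg d_{\blam\bmu}(q)<\defect\bmu$.
\end{Theorem}

\begin{proof}
  Set $w=\defect\bmu$ and choose a basis of monomials for the weight space
  containing~$G^\bmu$. As $G^\bmu$ and the monomials are bar-invariant,
  the coordinates of $G^\bmu$ in this basis belong to~$R$. So we can write
  $G^\bmu=\sum_{h\ge0}x_h$, where $x_h$ is an $R$-linear combination of
  monomials of depth~$h$. By Proposition~\ref{P:Palindromic}(b),
  \[ \ip{x_h}{x_k}\in q^{w-h}R\cap q^{w-k}R. \]
  This intersection is zero if $h\ne k$, so the $x_h$ are pairwise
  orthogonal. Taking $h=k$ shows that $f_h(q)=\ip{x_h}{x_h}$ satisfies
  $q^{2w}f_h(q^{-1})=q^{2h}f_h(q)$. Computing $\ip{G^\bmu}{G^\bmu}$, and
  then replacing $q$ with~$q^{-1}$, now gives
  \begin{equation}\label{E:Squares}
    \sum_{\blam\in\Parts}d_{\blam\bmu}(q)^2=\sum_{h\ge0}f_h(q)
    \qquad\text{and}\qquad
    \sum_{\blam\in\Parts}\bigl(q^wd_{\blam\bmu}(q^{-1})\bigr)^2
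       =\sum_{h\ge0}q^{2h}f_h(q).
  \end{equation}

  Let $q\to0$ through real values. Each $f_h$ is a sum of squares in
  $\Q(q)$, so it is non-negative, and $\sum_hf_h\to1$ by the first
  identity. Hence, every $f_h$ is bounded and $q^{2h}f_h\to0$ for all
  $h>0$.

  It remains to consider $f_0$. By Proposition~\ref{P:Palindromic}(a),
  $x_0\in L(\Lambda)$, so $x_0=\sum_{\bnu\in\Klesh}a_\bnu G^\bnu$ for some
  $a_\bnu\in\Q(q)$. The coordinates of $x_0$ in the standard basis are
  bounded, because $f_0$ is, and the matrix $(d_{\blam\bnu}(q))$ tends to
  the identity matrix. Therefore, the $a_\bnu$ are bounded and
  $\ip{G^\bnu}{G^\bmu}\to\delta_{\bnu\bmu}$. Since $\bmu\notin\Klesh$,
  \[ f_0=\ip{x_0}{G^\bmu}
        =\sum_{\bnu\in\Klesh}a_\bnu\ip{G^\bnu}{G^\bmu}\longrightarrow0. \]
  The second identity in \eqref{E:Squares} now shows that
  $q^wd_{\blam\bmu}(q^{-1})\to0$ for every~$\blam$. That is,
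  $\deg d_{\blam\bmu}(q)<w$.
\end{proof}

When $\bmu\in\Klesh$ the degrees are governed by a known symmetry; compare
\cite{LLT,Fayers:weights} and \cite[Remark~3.19]{BK:Decomp}. We include a
proof. Let $\Lambda'$, $\Klesh'$, $G_\prime^\bmu$ and $d'_{\blam\bmu}(q)$
be defined using $\charge'$ in place of~$\charge$. The diagram
automorphism $i\mapsto-i$ induces a linear isomorphism
$\theta\colon L(\Lambda)\to L(\Lambda')$ with $\theta(\vac)=\vac$ and
$\theta F_i=F_{-i}\theta$. By transport of structure, $\theta$ matches the
crystal graphs and the global bases of the two modules. The resulting
bijection $\mull\colon\Klesh\to\Klesh'$, which negates the labels on every
path from~$\varnothing$, is the \textbf{Mullineux map}. Thus,
$\theta(G^\bmu)=G_\prime^{\mull(\bmu)}$.

\begin{Lemma}\label{L:Mullineux}
  Suppose that $\blam,\bmu\in\Parts$ and $\bmu\in\Klesh$. Then
  $q^{\defect\bmu}d_{\blam\bmu}(q^{-1})=d'_{\blam'\,\mull(\bmu)}(q)$.
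\end{Lemma}

\begin{proof}
  Let $\sigma\colon\Fock(\charge)\to\Fock(\charge')$ be the semilinear map
  with $\sigma(s_\blam)=q^{\defect\blam}s_{\blam'}$. Conjugation exchanges
  above and below so, using \eqref{E:DefectStep},
  \[ \sigma(F_is_\blam)
     =\sum_Aq^{\defect(\blam\cup A)-N_A(\blam)}s_{(\blam\cup A)'}
     =q^{\defect\blam}\sum_Aq^{N^A(\blam)}s_{(\blam\cup A)'}
     =F_{-i}\,\sigma(s_\blam). \]
  Hence, $\sigma$ and $\theta$ agree on all $R$-linear combinations of the
  vectors $F_{i_1}\cdots F_{i_n}\vac$. The vector $G^\bmu$ is such a
  combination because it is a bar-invariant element of $L(\Lambda)$. So
  $\sigma(G^\bmu)=G_\prime^{\mull(\bmu)}$, and the lemma follows by
  comparing the coefficients of~$s_{\blam'}$.
\end{proof}

In the next theorem we also allow $e=\infty$. In this case, as in
\cite{HM,BK:Decomp}, the Fock space is the tensor product of $\ell$ level
one Fock spaces for $U_q(\mathfrak{sl}_\infty)$, with Lusztig's bar
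involution \cite[\S27.3]{Lusztig}.

\begin{Theorem}[Fayers' conjecture]\label{T:Fayers}
  Suppose that $2\le e\le\infty$ and $\blam,\bmu\in\Parts$. Then
  $\deg d_{\blam\bmu}(q)\le\defect\bmu$, and the following are equivalent:
  \begin{enumerate}
    \item $\deg d_{\blam\bmu}(q)=\defect\bmu$,
    \item $d_{\blam\bmu}(q)=q^{\defect\bmu}$,
    \item $\bmu\in\Klesh$ and $\blam=\mull(\bmu)'$.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  First let $e$ be finite. If $\bmu\notin\Klesh$ then, by
  Theorem~\ref{T:Strict}, the inequality is strict and all three
  conditions fail. If $\bmu\in\Klesh$ then, by Lemma~\ref{L:Mullineux},
  $q^{\defect\bmu}d_{\blam\bmu}(q^{-1})$ is equal to $1$ when
  $\blam=\mull(\bmu)'$ and otherwise it belongs to $q\Z[q]$. This proves
  the theorem for finite~$e$.

  To deduce the case $e=\infty$, compare the tensor product Fock spaces
  for $\infty$ and for an integer
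  $e>2n+2+\max_{k,l}|\kappa_k-\kappa_l|$. On multipartitions of size at
  most $n$ they have the same operators $F_i$, defects, Kleshchev
  multipartitions and Mullineux map, so we only need to check that they
  have the same bar involution. Both involutions commute with the $F_i$
  and satisfy $\overline{x\otimes\vac}=\overline x\otimes\vac$, for $x$ in
  the product of the first $\ell-1$ factors, by \cite[\S27.3]{Lusztig} and
  \cite[Proposition~3.1]{Fayers:LLT}. In the last factor,
  $s_\nu=F_{\res A}\,s_{\nu\setminus A}$ whenever $|\nu|\le n$ and $A$ is
  a removable node of~$\nu$. Moreover,
  $x\otimes F_iy=F_i(x\otimes y)-F_ix\otimes K_iy$, where $K_i$ is the
  usual Cartan generator. So the two involutions agree, by induction on
  $\ell$ and then on the size of the last component.
\end{proof}

\section{Socles of Weyl modules and Specht modules}\label{S:Socles}

This last section proves the statements in \cite{HM} about socles that
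accompany Fayers' conjecture. Let $\Hn$ be the cyclotomic Hecke algebra
over a field~$K$, with multicharge $\charge$ and Hecke parameter $\xi$ of
quantum characteristic~$e$, where $2\le e\le\infty$. We normalise $\Hn$ as
in \cite[\S3]{HM}, so the degenerate case is included. If $e$ is finite
then $\Hn$ depends only on $\charge$ modulo~$e$, and we take
$\kappa_1\gg\dots\gg\kappa_\ell$.

We recall what we need from \cite{DJM,BK:SchurWeyl}; see also the
survey~\cite{Mathas:survey}. For each $\bnu\in\Parts$ there is a right
ideal $M^\bnu=m_\bnu\Hn$, and the \textbf{cyclotomic Schur algebra} is
$\Sn=\operatorname{End}_{\Hn}\bigl(\bigoplus_\bnu M^\bnu\bigr)$. This
algebra is quasi-hereditary with respect to the dominance order
$\trianglerighteq$, with Weyl modules $W^\blam$, simple modules $L^\blam$
and projective indecomposable modules~$P^\blam$. Let $1_\bnu\in\Sn$ be the
projection onto~$M^\bnu$. If $\bom=(0|\dots|0|1^n)$ then $m_\bom=1$, so
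$\Hn=1_\bom\Sn1_\bom$. The exact \textbf{Schur functor} $X\mapsto X1_\bom$
sends $W^\blam$ to the Specht module $S^\blam$ and $L^\bmu$ to a module
$D^\bmu$ that is simple or zero. By \cite{Ariki,BK:Decomp}, $D^\bmu\ne0$
if and only if $\bmu\in\Klesh$.

Each standard $\blam$-tableau $\ft$ determines an element
$m_\ft\in M^\blam$, which is $\xi^{\ell(d(\ft))}m_{\ft^\blam\ft}$ in the
notation of~\cite{HM}. It also determines a tableau $\bnu(\ft)$ of
type~$\bnu$, in which each entry of $\ft$ is replaced by the component and
row that this entry occupies when $\bnu$ is filled in order along its
rows. Every semistandard $\blam$-tableau $\bT$ of type $\bnu$ is equal to
$\bnu(\ft)$ for at least one~$\ft$. The space $W^\blam1_\bnu$ has a basis
$\{\varphi_\bT\}$ indexed by these semistandard tableaux, where
$\varphi_\bT$ is the image in $W^\blam$ of the homomorphism
\begin{equation}\label{E:Semistandard}
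  M^\bnu\longrightarrow M^\blam;\qquad
  m_\bnu\longmapsto\sum_{\bnu(\ft)=\bT}m_\ft.
\end{equation}
In particular, $W^\blam1_\bom$ has a basis $\{\varphi_\ft\}$ indexed by
the standard $\blam$-tableaux, where $\varphi_\ft$ comes from the map
$1\mapsto m_\ft$.

The following result is \cite[Theorem~5.2]{HM}. For the classical Schur
algebras it is due to James~\cite{James}.

\begin{Theorem}\label{T:WeylSocle}
  Suppose that $\blam,\bmu\in\Parts$ and that $L^\bmu$ is a submodule
  of~$W^\blam$. Then $\bmu\in\Klesh$.
\end{Theorem}

\begin{proof}
  Choose $\bnu$ such that $L^\bmu1_\bnu\ne0$ and let
  $\pi\in1_\bnu\Sn1_\bom$ be the map $\Hn\to M^\bnu$ with
  $\pi(1)=m_\bnu$. By \eqref{E:Semistandard},
  $\varphi_\bT\pi=\sum_{\bnu(\ft)=\bT}\varphi_\ft$. As $\bT$ varies these
  sums run over disjoint non-empty sets, so right multiplication by $\pi$
  is injective on $W^\blam1_\bnu$. Hence,
  $0\ne L^\bmu1_\bnu\pi\subseteq L^\bmu1_\bom=D^\bmu$.
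\end{proof}

Although we do not need it, the same idea gives the general result on
Schur pairs, \cite[Theorem~2.17]{HM}, without any assumption of
self-duality. The argument uses only standard properties of Schur
functors \cite[\S6.2]{Green}.

\begin{Proposition}\label{P:SchurPairs}
  Let $A$ be a finite dimensional self-injective algebra, let
  $M=A\oplus N$ be a finite dimensional right $A$-module and let
  $\varepsilon\in S=\operatorname{End}_A(M)$ be the projection onto~$A$.
  A simple right $S$-module $L$ embeds in $\varepsilon S$ if and only if
  $L\varepsilon\ne0$.
\end{Proposition}

\begin{proof}
  If $0\ne x\in S$, choose $u\in M$ with $x(u)\ne0$ and let
  $\pi\in S\varepsilon$ send $1_A$ to~$u$. Then $x\pi\ne0$, so
  $\varepsilon$ kills no non-zero right ideal of~$S$. Conversely, if
  $L\varepsilon\ne0$ then, as $A$ is self-injective, this simple
  $A$-module is isomorphic to a right ideal $D$ of
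  $A=\varepsilon S\varepsilon$. A simple submodule $L'$ of
  $DS\subseteq\varepsilon S$ satisfies
  $0\ne L'\varepsilon\subseteq DS\varepsilon=D$. So
  $L'\varepsilon\cong L\varepsilon$ and, hence, $L'\cong L$.
\end{proof}

Finally, we turn to graded modules. Write $X\langle d\rangle$ for the
graded module $X$ with its degrees shifted up by~$d$, and set
$[X:Y]_q=\sum_d[X:Y\langle d\rangle]q^d$ when $Y$ is simple.

\begin{Theorem}[{Stroppel--Webster~\cite[Theorem~D]{SW}; see also
  \cite{HM:Quiver} for $e=\infty$}]\label{T:SW}
  Suppose that $K=\mathbb C$. Up to Morita equivalence, $\Sn$ and $\Hn$
  are $\Z$-graded algebras and $W^\blam$, $L^\bmu$, $S^\blam$ and $D^\bmu$
  have graded lifts $\mathbb W^\blam$, $\mathbb L^\bmu$, $\mathbb S^\blam$
  and $\mathbb D^\bmu$ such that
  $[\mathbb W^\blam:\mathbb L^\bmu]_q=d_{\blam\bmu}(q)$ and, if
  $\bmu\in\Klesh$, $[\mathbb S^\blam:\mathbb D^\bmu]_q=d_{\blam\bmu}(q)$.
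\end{Theorem}

We quote this theorem in the same form, and with the same graded lifts, as
\cite[\S6]{HM}. (Stroppel and Webster write out their arguments for $e>2$
and note that the results extend to $e=2$. Theorem~\ref{T:Fayers} does not
depend on this.)

\begin{Theorem}\label{T:GradedSocles}
  Suppose that $K=\mathbb C$ and $\blam,\bmu\in\Parts$. Then conditions
  \textup{(a)--(c)} of Theorem~\ref{T:Fayers} are equivalent to each of
  the following:
  \begin{enumerate}[start=4]
    \item $\soc\mathbb W^\blam\cong\mathbb L^\bmu\langle\defect\bmu\rangle$,
    \item $\soc\mathbb S^\blam\cong\mathbb D^\bmu\langle\defect\bmu\rangle$.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  If (d) or (e) holds then $q^{\defect\bmu}$ occurs in $d_{\blam\bmu}(q)$
  by Theorem~\ref{T:SW}, so (a) holds by the bound in
  Theorem~\ref{T:Fayers}.

  Conversely, suppose that (a)--(c) hold. By \cite[Appendix]{Donkin},
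  $P^\bmu$ has a Weyl filtration in which $W^\bnu$ occurs
  $[W^\bnu:L^\bmu]=d_{\bnu\bmu}(1)$ times, and a Weyl module whose label
  is maximal among those that occur is a submodule of~$P^\bmu$. If
  $d_{\bnu\bmu}(q)\ne0$ then $d'_{\bnu'\blam'}(q)\ne0$ by
  Lemma~\ref{L:Mullineux}. The canonical basis is triangular with respect
  to dominance \cite[Proposition~2.2]{Fayers:LLT}, so
  $\bnu'\trianglerighteq\blam'$ or, equivalently,
  $\blam\trianglerighteq\bnu$. As $d_{\blam\bmu}(1)=1$, it follows that
  $W^\blam$ embeds in~$P^\bmu$.

  Consequently, $S^\blam$ embeds in $P^\bmu1_\bom$, which is the
  projective cover of $D^\bmu$ because $D^\bmu\ne0$. The algebra $\Hn$ is
  symmetric \cite{MM,BK:SchurWeyl}, so this projective module has socle
  $D^\bmu$ and, hence, $\soc S^\blam\cong D^\bmu$. The Schur functor sends
  $\soc W^\blam$ into $\soc S^\blam$ and, by Theorem~\ref{T:WeylSocle}, it
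  kills no summand of $\soc W^\blam$. Therefore,
  $\soc W^\blam\cong L^\bmu$. Socles of graded modules over a finite
  dimensional $\Z$-graded algebra are graded submodules. By (b) and
  Theorem~\ref{T:SW}, the only possible shift in both cases is
  $\defect\bmu$, so (d) and (e) hold.
\end{proof}

Hu and Mathas state their theorem for the parameters
$(\xi^{-1},\charge')$, for which the Mullineux map is
$\mull^{-1}\colon\Klesh'\to\Klesh$. Applying Theorems~\ref{T:Fayers}
and~\ref{T:GradedSocles} with these parameters gives exactly
\cite[Theorem~6.8]{HM}.

\end{document}
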